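\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\numberwithin{equation}{section}

\begin{document}

\title[Waring decompositions of ternary polynomial vectors]{Two short proofs on Waring decompositions of ternary polynomial vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angelini, Galuppi, Mella and Ottaviani proved, by Nonabelian Apolarity and a computer calculation, that three general ternary forms of degrees $(3,3,4)$ have exactly one simultaneous Waring decomposition with seven summands. We prove this by hand, with linear algebra and elementary facts about lines and conics. We also give a short proof of their theorem on pairs of degrees $(a,a+1)$. For $a=2t$ it raises their quadratic lower bound on the number of decompositions to $3^{t(t-1)/2}$.
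\end{abstract}
\maketitle

\section{Introduction}

A general ternary quadric can be written in infinitely many ways as a sum of four squares, and a general ternary cubic in infinitely many ways as a sum of four cubes. Roberts \cite{Ro} found that a single possibility is left if the two expressions must use the same linear forms:
\begin{equation}\label{eq:roberts}
f_1=\sum_{i=1}^4\alpha_i\ell_i^2,\qquad f_2=\sum_{i=1}^4\beta_i\ell_i^3 .
\end{equation}
This paper concerns two extensions of that statement. We work over $\C$, we let $V=\C^3$ be the space of ternary linear forms, and we fix degrees $2\le a_1\le\dots\le a_r$.

\begin{defn}
Let $W=\Sym^{a_1}V\oplus\dots\oplus\Sym^{a_r}V$. A \emph{Waring decomposition} of a polynomial vector $f\in W$ is an expression
\[
f=\sum_{i=1}^k(\lambda_i^1\ell_i^{a_1},\dots,\lambda_i^r\ell_i^{a_r}),\qquad \ell_i\in V,\quad \lambda_i^j\in\C,
\]
with nonzero summands, whose order is disregarded. The least possible $k$ is the \emph{rank} of $f$, and decompositions of that length are \emph{minimal}. We call $f$ \emph{identifiable} if it has only one minimal decomposition.
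\end{defn}

Few spaces of polynomial vectors in three or more variables are known to have an identifiable general element. Besides \eqref{eq:roberts}, the classical examples are two quadrics (Weierstrass), the ternary quintic (Hilbert), the quaternary cubic (Sylvester) and four ternary quadrics; see \cite[\S1]{AGMO} for their history. The main theorem of Angelini, Galuppi, Mella and Ottaviani adds one more.

\begin{thm}[{\cite[Theorem 1.4]{AGMO}}]\label{thm:334}
The general element of $\Sym^3V\oplus\Sym^3V\oplus\Sym^4V$ has rank $7$ and is identifiable.
\end{thm}

The only earlier proof we know is the original one. It applies the Nonabelian Apolarity of Oeding and Ottaviani \cite{OO} to the twisted quotient bundle $Q(2)$ on $\p^2$. Its two decisive hypotheses, on the rank of a contraction map and on the base locus of the kernel, are checked on random polynomials with Macaulay2. Terracini's Lemma is then used to determine the coefficients.

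We keep the underlying idea of \cite{OO,AGMO}: the seven linear forms are the eigenvectors of a quadratic map $V\to V$, which is a section of $Q(2)$ written in coordinates. Our simplification is to compare two decompositions directly. Uniqueness then comes down to the linear system \eqref{eq:system} having only the zero solution. This condition is open and makes sense even when the linear forms collide, so we may test it on a degenerate configuration, where it is solved at sight. The resulting proof, in \S\ref{sec:334}, needs no computer, no Chern classes and no Terracini Lemma.

The second theorem of \cite{AGMO} is about pairs of consecutive degrees. We prove it in a stronger form.

\begin{thm}\label{thm:pairs}
Let $a\ge2$ and let $f\in\Sym^aV\oplus\Sym^{a+1}V$ be general. If $a$ is odd, $f$ has infinitely many minimal decompositions. If $a=2t$, then $f$ has rank $(t+1)^2$, and the number of its minimal decompositions is finite and at least
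\[
3^{t(t-1)/2}\ \ge\ \frac{(3t-2)(t-1)}2+1 .
\]
The vector $f$ is identifiable exactly when $a=2$.
\end{thm}

The right-hand side is the bound of \cite[Theorem 1.5]{AGMO}. It is obtained there by passing to a tangential projection, degenerating its linear system, and studying base loci with the Alexander--Hirschowitz Theorem and the Trisecant Lemma. Beorchia and Galuppi \cite{BG} extended that method to classify the generically identifiable pairs of ternary forms of all degrees.

In \S\ref{sec:pairs} we instead place all the points on one smooth plane curve of degree $t+1$ and genus $g=t(t-1)/2$. A textbook Chern class formula counts $3^g$ decompositions on the curve, and the inverse function theorem moves them off it. Specializing points to a divisor is the idea of Hirschowitz's Horace method \cite{Hi}. Counting decompositions on a subvariety that contains them is also a known device; see for instance \cite{ABC}.

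\section{The sum map}\label{sec:sum}

We identify a linear form with its vector of coefficients and write $x=(x_0,x_1,x_2)$ for the coordinates on $V$. Let $R_d$ be the space of homogeneous polynomial functions of degree $d$ on $V$. It is dual to $\Sym^dV$ through the apolarity pairing
\[
\langle P,\ell^d\rangle=P(\ell).
\]

Let $X$ be the set of nonzero vectors $(\lambda^1\ell^{a_1},\dots,\lambda^r\ell^{a_r})\in W$. It is a bundle over $\p^2=\p V$ with fibre $\C^r\setminus\{0\}$, hence a smooth irreducible variety of dimension $r+2$. The ordered decompositions of $f$ with $k$ summands form the fibre over $f$ of the sum map
\[
\sigma_k\colon X^k\longrightarrow W .
\]
The rank of a general $f$ is the least $k$ for which $\sigma_k$ is dominant. For that $k$, the general fibre has dimension $k(r+2)-\dim W$.

\begin{rem}\label{rem:count}
Suppose that $k(r+2)=\dim W$, and that a sum of $k$ general elements of $X$ has no other decomposition with at most $k$ summands. Then $\sigma_k$ is generically finite, hence dominant. So the general $f\in W$ is such a sum: it has rank $k$ and is identifiable.
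\end{rem}

\section{Eigenvectors and identifiability}\label{sec:334}

We use the standard bilinear dot product and the cross product on $V=\C^3$. A \emph{quadratic map} is a triple $q=(q_0,q_1,q_2)\in R_2^{\oplus3}$, viewed as a map $V\to V$. A point $[\ell]\in\p^2$ is an \emph{eigenpoint} of $q$ if $q(\ell)\in\C\ell$. Thus the eigenpoints are the common zeros of the three cubic components of $x\times q(x)$. We call $q$ \emph{trivial} if $q(x)=h(x)x$ for some $h\in R_1$.

The following facts on seven points are known, compare \cite[Theorem 5.1]{ASS}. We include their proof.

\begin{lem}\label{lem:seven}
Let $Z=\{z_1,\dots,z_7\}\subset\p^2$ consist of seven points, no three on a line and no six on a conic.
\begin{enumerate}
\item[(i)] $Z$ imposes independent conditions on cubics and on quartics.
\item[(ii)] The cubics through $Z$ have no other common zero.
\item[(iii)] If the points of $Z$ are eigenpoints of a nontrivial quadratic map $q$, then $q$ has no other eigenpoint.
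\end{enumerate}
\end{lem}

\begin{proof}
(i) The conic through five of the points, together with one or two general lines through the sixth, misses the seventh.

(ii) For $2\le j\le7$ let $L_j$ be the line $z_1z_j$, and let $C_j$ be the conic through the other five points. Two of the lines meet only at $z_1$. The conics are irreducible and distinct, and any two share four points of $Z$, so they meet nowhere else. A point outside $Z$ therefore lies on at most two of the six cubics $L_j+C_j$.

(iii) By (i), the cubics through $Z$ form a vector space of dimension $3$. By (ii), it suffices to show that the components of $x\times q(x)$ are linearly independent. Suppose instead that $\det(c,x,q(x))\equiv0$ for some $c\ne0$, and choose coordinates with $c=(0,0,1)$. Then $x_0q_1=x_1q_0$, so
\[
q(x)=h(x)x+G(x)c
\]
with $h\in R_1$ and $G\in R_2$. Here $G\neq0$, because $q$ is nontrivial. Every eigenpoint other than $[c]$ lies on the conic $G=0$, which thus contains six points of $Z$, a contradiction.
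\end{proof}

\begin{prop}\label{prop:criterion}
Consider a decomposition
\[
f=(f_1,f_2,f_3)=\sum_{i=1}^7(\alpha_i\ell_i^3,\ \beta_i\ell_i^3,\ \gamma_i\ell_i^4)
\]
with the following properties.
\begin{enumerate}
\item[(a)] No three of the points $[\ell_i]$ are on a line, and no six are on a conic.
\item[(b)] The linear system in the unknowns $n_1,\dots,n_7\in\C^3$
\begin{equation}\label{eq:system}
\begin{gathered}
n_i\cdot\ell_i=0\quad(1\le i\le7),\\
\sum_i\alpha_in_i=0,\qquad \sum_i\beta_in_i=0,\qquad \sum_i\gamma_i\,n_i\otimes\ell_i=0
\end{gathered}
\end{equation}
has only the zero solution.
\end{enumerate}
Then $f$ has no other decomposition with at most seven summands.
\end{prop}

\begin{proof}
Take any decomposition of $f$ with $k\le7$ summands, and let $m_1,\dots,m_k$ be its linear forms. If a cubic $P\in R_3$ vanishes at all the $m_j$, then
\[
\langle P,f_1\rangle=\langle P,f_2\rangle=0,\qquad \langle x_sP,f_3\rangle=0\quad(s=0,1,2).
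\]
In terms of the given decomposition, these equations read
\begin{equation}\label{eq:apolar}
\sum_i\alpha_iP(\ell_i)=0,\qquad\sum_i\beta_iP(\ell_i)=0,\qquad\sum_i\gamma_iP(\ell_i)\,\ell_i=0 .
\end{equation}

Quadratic maps form a vector space of dimension $18$, and prescribing an eigenpoint imposes two linear conditions. So the maps having all the $[m_j]$ as eigenpoints form a space of dimension at least $4$. The trivial maps form a space of dimension $3$, hence we can choose a nontrivial $q$ with these eigenpoints.

Apply \eqref{eq:apolar} to the three components of $x\times q(x)$. It shows that the vectors $n_i=\ell_i\times q(\ell_i)$, which satisfy $n_i\cdot\ell_i=0$, solve \eqref{eq:system}. By (b) they vanish, so all the $[\ell_i]$ are eigenpoints of $q$. By Lemma \ref{lem:seven}(iii), every $[m_j]$ is one of the $[\ell_i]$.

By Lemma \ref{lem:seven}(i), the $\ell_i^3$ are linearly independent, and so are the $\ell_i^4$. Hence the summands with $[m_j]=[\ell_i]$ add up to the nonzero vector $(\alpha_i\ell_i^3,\beta_i\ell_i^3,\gamma_i\ell_i^4)$. Since $k\le7$, there is exactly one such summand for each $i$, and the two decompositions coincide.
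\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:334}]
We have $\dim W=10+10+15=7\cdot5$. By Remark \ref{rem:count} and Proposition \ref{prop:criterion}, it is enough to see that (a) and (b) hold for general $\ell_i,\alpha_i,\beta_i,\gamma_i$. This is clear for (a). Condition (b) is Zariski open, so we need just one example, which does not have to satisfy (a). With $e_1,e_2,e_3$ the standard basis, take
\begin{gather*}
(\ell_1,\dots,\ell_7)=(e_1,\ e_2,\ e_3,\ e_1,\ e_2,\ e_3,\ e_1+e_2+e_3),\\
\alpha=(1,-1,0,0,0,0,0),\qquad\beta=(0,1,-1,0,0,0,0),\qquad\gamma=(1,\dots,1).
\end{gather*}
The equations in $\alpha$ and $\beta$ give $n_1=n_2=n_3$. This vector is orthogonal to $e_1,e_2,e_3$, so it is zero. The equation in $\gamma$ now gives $n_4=n_5=n_6=-n_7$, and this vector is zero for the same reason.
\end{proof}

Roberts' theorem, which is part of Theorem \ref{thm:pairs}, follows from the same comparison with conics in place of cubics. This is the classical apolarity argument.

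\begin{prop}[Roberts]\label{prop:roberts}
The general element of $\Sym^2V\oplus\Sym^3V$ has rank $4$ and is identifiable.
\end{prop}

\begin{proof}
Take general data in \eqref{eq:roberts}. Then no three of the $[\ell_i]$ are collinear, and the vectors $w_i=(\alpha_i,\beta_i\ell_i)$ are a basis of $\C^4$. Let $m_1,\dots,m_k$, with $k\le4$, be the linear forms of any decomposition of $(f_1,f_2)$. If $P\in R_2$ vanishes at the $m_j$, then $\sum_iP(\ell_i)w_i=0$ as in \eqref{eq:apolar}, so $P$ vanishes at the $\ell_i$. There is at least a pencil of such conics, so they are exactly the conics through the four points $[\ell_i]$. Hence every $[m_j]$ is one of these points. The $\ell_i^2$ are independent and so are the $\ell_i^3$, so the decompositions coincide. Since $6+10=4\cdot4$, Remark \ref{rem:count} applies.
\end{proof}

\section{Decompositions of pairs of ternary forms}\label{sec:pairs}

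This section proves Theorem \ref{thm:pairs}. We need two standard formulas on symmetric products; see \cite[Chapter VIII, \S\S2--3]{ACGH}, in particular Lemma 2.5 there.

Let $Y$ be a smooth projective curve of genus $g$, and let $Y_k$ be the variety of its effective divisors of degree $k\ge g$. Let $\xi\in H^2(Y_k,\mathbb Q)$ be the class of the locus of divisors containing a fixed point, and let $\theta$ be the pull-back of the theta class of the Jacobian. A line bundle $L$ on $Y$ defines a bundle $E_L$ of rank $k$ on $Y_k$, with fibre $H^0(L|_D)$ at $D$. Put $\chi=\deg L-k-g+1$. Then
\begin{equation}\label{eq:acgh}
c(E_L)=(1-\xi)^{-\chi}\exp\Bigl(\frac{\theta}{1-\xi}\Bigr),
\qquad
\int_{Y_k}\frac{\theta^j}{j!}\,\xi^{k-j}=\binom gj\quad(0\le j\le k).
\end{equation}

Now fix $t\ge1$ and put
\[
W=\Sym^{2t}V\oplus\Sym^{2t+1}V,\qquad k=(t+1)^2,\qquad g=\frac{t(t-1)}2 .
\]
Let $Y=\{H=0\}\subset\p^2$ be a smooth curve of degree $t+1$, hence of genus $g$. Set $L_1=\cO_Y(2t)$, $L_2=\cO_Y(2t+1)$ and
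\[
U=H^0(L_1)\oplus H^0(L_2)=(R_{2t}\oplus R_{2t+1})\big/H\cdot(R_{t-1}\oplus R_t).
\]
Since $\dim(R_d\oplus R_{d+1})=(d+2)^2$, we have
\[
\dim W=4k,\qquad\dim(R_{t-1}\oplus R_t)=k,\qquad\dim U=3k .
\]
Let $W_Y=U^*\subset W$. The part $X_Y$ of $X$ lying over $Y$ is a smooth irreducible threefold contained in $W_Y$. So $\sigma_k$ restricts to a map $X_Y^k\to W_Y$ between varieties of dimension $3k$.

\begin{lem}\label{lem:curve}
A general $f\in W_Y$ has exactly $3^g$ decompositions with $k$ summands, all in $X_Y$.
\end{lem}

\begin{proof}
For every $D\in Y_k$ we have $\deg L_i(-D)\ge t^2-1>2g-2$, so $H^1(L_i(-D))=0$. Evaluation thus gives an exact sequence of vector bundles on $Y_k$
\[
0\longrightarrow N\longrightarrow U\otimes\cO_{Y_k}\longrightarrow E_{L_1}\oplus E_{L_2}\longrightarrow0 ,
\]
where $N$ has fibre $H^0(L_1(-D))\oplus H^0(L_2(-D))$ and rank $3k-2k=k$. In particular the two numbers $\chi$ attached to $L_1$ and $L_2$ add up to $k$. Dualizing the sequence and using \eqref{eq:acgh}, we get
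\[
c(N^*)=(1+\xi)^k\exp\Bigl(\frac{2\theta}{1+\xi}\Bigr)=\sum_{j=0}^k\frac{(2\theta)^j}{j!}(1+\xi)^{k-j},
\]
and therefore
\[
\int_{Y_k}c_k(N^*)=\sum_{j=0}^g2^j\binom gj=3^g .
\]

Each $f\in W_Y=U^*$ restricts to a section of $N^*$, and these sections generate $N^*$. By Bertini's theorem for globally generated bundles, a general one has exactly $3^g$ zeros, none of them on the proper closed set of nonreduced divisors.

A reduced divisor $D=[\ell_1]+\dots+[\ell_k]$ is a zero if and only if $f$ is a linear combination of the $2k$ evaluation functionals $(\ell_i^{2t},0)$ and $(0,\ell_i^{2t+1})$. These are independent, so the coefficients are unique. Finally, by dimension, a general $f\in W_Y$ is not a sum of fewer than $k$ elements of $X_Y$. Hence each zero gives $k$ nonzero summands, and each decomposition with $k$ summands in $X_Y$ has distinct points and comes from a zero.
\end{proof}

\begin{rem}
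The number $3^g$ is familiar as the number of maximal line subbundles of a general rank three bundle of suitable degree on a curve of genus $g$, a count due to Okonek--Teleman and Oxbury; see the introduction of \cite{Ho}. Lemma \ref{lem:curve} is a variant of that count, since $W_Y=\operatorname{Ext}^1(L_1\oplus L_2,K_Y)$ parametrizes extensions of rank three. We do not use this interpretation.
\end{rem}

\begin{lem}\label{lem:etale}
The differential of $\sigma_k\colon X^k\to W$ is invertible at a general point of $X_Y^k$.
\end{lem}

\begin{proof}
Let the point have components $(\alpha_i\ell_i^{2t},\beta_i\ell_i^{2t+1})$. By Lemma \ref{lem:curve} the map $X_Y^k\to W_Y$ is dominant, so by generic smoothness the image of $d\sigma_k$ contains $W_Y$. A functional vanishing on this image therefore has the form $(HA,HB)$, with $(A,B)\in R_{t-1}\oplus R_t$. Varying $\ell_i$ in $V$, we see that the function $H\cdot(\alpha_iA+\beta_iB)$ has zero differential at $\ell_i$. Since $H(\ell_i)=0$ and $dH(\ell_i)\neq0$, this gives
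\[
\alpha_iA(\ell_i)+\beta_iB(\ell_i)=0\qquad(1\le i\le k).
\]
No nonzero form of degree at most $t$ vanishes on $Y$, so a given nonzero pair $(A,B)$ violates such an equation at a general point of $X_Y$. Imposed one after another, the $k$ equations thus cut the $k$-dimensional space $R_{t-1}\oplus R_t$ down to zero. Hence $d\sigma_k$ is surjective, and it is invertible because $\dim X^k=\dim W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
If $a$ is odd and $s$ is the general rank, the general fibre of $\sigma_s$ has dimension $4s-(a+2)^2$. This number is odd, hence positive.

Let $a=2t$. By Lemma \ref{lem:etale}, the points of $X_Y^k$ where $d\sigma_k$ is singular form a set of dimension less than $3k$, so its image misses a general $f_0\in W_Y$. By Lemma \ref{lem:curve}, the fibre $\sigma_k^{-1}(f_0)$ then contains $k!\,3^g$ points at which $\sigma_k$ is a local biholomorphism. Every $f$ in a Euclidean neighbourhood of $f_0$ in $W$ therefore has at least $k!\,3^g$ preimages. Such a neighbourhood is Zariski dense, and $\dim X^k=\dim W$. So $\sigma_k$ is dominant and generically finite of degree at least $k!\,3^g$, while $\sigma_s$ is not dominant for $s<k$. The general $f$ thus has rank $k$ and a finite number, at least $3^g$, of minimal decompositions.

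For $t\ge2$ we have $g\ge1$, so $f$ is not identifiable, and
\[
3^g\ \ge\ 3g\ \ge\ 3g-t+2=\frac{(3t-2)(t-1)}2+1 .
\]
For $t=1$ both bounds equal $1$, and $f$ is identifiable by Proposition \ref{prop:roberts}.
\end{proof}

\begin{rem}
For $t=1,2,3,4$ the bound of Theorem \ref{thm:pairs} is $1,3,27,729$, and that of \cite{AGMO} is $1,3,8,16$. The value $3$ for degrees $(4,5)$ agrees with the numerical count in \cite[\S4]{AGMO}. We do not claim that the bound is sharp for larger $t$.
\end{rem}

\begin{thebibliography}{AGMO}

\bibitem[ASS]{ASS}
H. Abo, A. Seigal, B. Sturmfels, \emph{Eigenconfigurations of tensors}, arXiv:1505.05729.

\bibitem[ABC]{ABC}
E. Angelini, C. Bocci, L. Chiantini, \emph{Catalecticant intersections and confinement of decompositions of forms}, arXiv:1911.07769.

\bibitem[AGMO]{AGMO}
E. Angelini, F. Galuppi, M. Mella, G. Ottaviani, \emph{On the number of Waring decompositions for a generic polynomial vector}, J. Pure Appl. Algebra 222 (2018), 950--965; arXiv:1601.01869.

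\bibitem[ACGH]{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, \emph{Geometry of Algebraic Curves, Volume I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[BG]{BG}
V. Beorchia, F. Galuppi, \emph{Generic identifiability of pairs of ternary forms}, arXiv:2106.13698.

\bibitem[Hi]{Hi}
A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985), 337--388.

\bibitem[Ho]{Ho}
Y. I. Holla, \emph{Maximal subbundles and Gromov invariants}, arXiv:math/0205069.

\bibitem[OO]{OO}
L. Oeding, G. Ottaviani, \emph{Eigenvectors of tensors and algorithms for Waring decomposition}, J. Symbolic Comput. 54 (2013), 9--35.

\bibitem[Ro]{Ro}
R. A. Roberts, \emph{Note on the plane cubic and a conic}, Proc. London Math. Soc. 21 (1889), 62--69.

\end{thebibliography}
\end{document}
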